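\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{facts}[thm]{Facts}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{thm*}{Theorem}

\newcommand{\m}{\mathcal{M}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\balpha}{{\boldsymbol\alpha}}
\newcommand{\bbeta}{{\boldsymbol\beta}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1:}}
\newcommand{\pclaim}[1]{\smallskip\noindent\textbf{Proof of Claim #1:}}

\title{Three quantifiers distinguish McDuff's II$_1$ factors}
\author{Claude}
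\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldbring and Hart showed that two of McDuff's II$_1$ factors whose indices first differ at digit $k$ are separated by a sentence of quantifier-depth at most $5k+3$. We prove that depth $3$ always suffices. Depth $1$ never does. We also exhibit II$_1$ factors that agree on all sentences of depth $2$ without being elementarily equivalent.
\end{abstract}
\maketitle

\section{Introduction}

The first uncountable family of separable II$_1$ factors is due to McDuff \cite{MD}. Her factors $\m_\balpha$, indexed by $\balpha\in2^\omega$, come from iterating two operations on groups in the order prescribed by $\balpha$. She recovered $\balpha$ from $\m_\balpha$ by studying central sequences, then central sequences within those, and so on.

After Farah, Hart, and Sherman \cite{FHS} began the study of elementary equivalence for II$_1$ factors, only a handful of theories were known until Boutonnet, Chifan, and Ioana \cite{BCI} showed that no two of the $\m_\balpha$ have the same theory. Goldbring and Hart \cite{GH} made this quantitative. Write $\m\equiv_k\n$ if $\m$ and $\n$ agree on all sentences of quantifier-depth at most $k$. They proved that $\m_\balpha\not\equiv_{5k+3}\m_\bbeta$ when $\balpha$ and $\bbeta$ first differ at digit $k$. With Towsner \cite{GHT}, they then found explicit sentences of this complexity. We know of no better bound in the literature.

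We show that the complexity need not grow with $k$ at all.

\begin{thm*}
If $\balpha,\bbeta\in2^\omega$ are distinct, then $\m_\balpha\not\equiv_3\m_\bbeta$. In fact, the two factors are separated by a sentence of the form $\inf\sup\inf$.
\end{thm*}

All of the $\m_\balpha$ agree up to depth $1$, so the best uniform bound is $2$ or $3$. We do not decide which, and our proof does not produce explicit sentences. We do show that when $\balpha(0)=0$, the depth $2$ sentences true in $\m_\balpha$ do not determine its theory. This answers the question, recorded in \cite{KE}, of whether two II$_1$ factors can have the same $2$-quantifier theory without being elementarily equivalent.

The arguments of \cite{GH,GHT} spend five quantifiers on each level of McDuff's construction. We spend three quantifiers once, to obtain existential embeddings of an ultrapower of one factor into an ultrapower of the other, with any prescribed finite set in the range. We then show that such embeddings pass from each level of the construction to the next. This requires locating arbitrary copies of certain finite tuples inside an ultraproduct, for which we use Popa's deformation/rigidity theory. The idea of following a deformation through an ultraproduct by means of a factorial relative commutant is due to Peterson \cite{Pe}, who applied it to property (T) subfactors. Here Popa's spectral gap argument \cite{Po08} takes the place of property (T).

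Section 2 contains the background from logic, some intertwining lemmas for ultraproducts, and the properties of McDuff's groups that we need. The theorem is proved in Section 3. Section 4 concerns depths $1$ and $2$.

We use the following conventions. Von Neumann algebras are tracial, ultrafilters are countably incomplete, and $\cR$ is the hyperfinite II$_1$ factor. Groups are countable, and the trivial group counts as icc. From Subsection 2.2 on, a \emph{tuple} is a finite tuple of unitaries. For tuples $x,y$, the equation $xv=vy$ means that $x_iv=vy_i$ for all $i$. We write $C_\m(x)$, or just $C(x)$, for the commutant of $x$ in $\m$. We say that $x$ is \emph{conjugate into} $\cP$ if $uxu^*\subset\cP$ for some unitary $u$. A \emph{commuting conjugate} of $x$ is a tuple $uxu^*$ contained in $C(x)$.

\section{Preliminaries}

\subsection{Logic}

As in \cite{GH}, atomic formulae have quantifier-depth $0$, connectives do not increase the depth, and a $\sup$ or $\inf$ over finitely many variables increases it by one.

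An inclusion $\n\subseteq\m$ is \emph{existential} if formulae of depth at most $1$ with parameters in $\n$ have the same value in $\n$ and in $\m$. Equivalently, $\m$ embeds over $\n$ into an ultrapower of $\n$. The following are standard.

\begin{facts}\label{ec}\
\begin{enumerate}
\item Existential inclusions are preserved by composition, ultraproducts, increasing unions, and tensoring with a fixed algebra. If $\n\subseteq\m'\subseteq\m$ and $\n\subseteq\m$ is existential, then so is $\n\subseteq\m'$.
\item Suppose that $\n\subseteq\m$ is existential and $\n$ is an ultraproduct. Then any finite system of $*$-polynomial equations and inequations over $\n$ that is solvable in $\m$ is solvable in $\n$. Moreover, $C_\n(x)\subseteq C_\m(x)$ is existential for every finite $x\subset\n$.
\end{enumerate}
\end{facts}

\begin{lemma}\label{start}
Suppose that $\sigma^\n\le\sigma^\m$ for every $\inf\sup\inf$ sentence $\sigma$, and let $x\subset\m$ be finite. Then there is an existential embedding of an ultrapower of $\n$ into an ultrapower of $\m$ whose range contains $x$.
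\end{lemma}

\begin{proof}
Consider the conditions $\varphi(y)\le\varphi^\m(x)$, where $\varphi$ is a $\sup\inf$ formula. The approximate satisfiability of finitely many of them is expressed by an $\inf\sup\inf$ sentence, so they are all realized by some $x'$ in an ultrapower $\n^\cU$. Thus $\psi^\m(x)\le\psi^{\n^\cU}(x')$ for every $\inf\sup$ formula $\psi$. This says that the universal diagram of $(\n^\cU,x')$ is approximately finitely satisfiable in $(\m,x)$. A realization of it in an ultrapower of $\m$ is the required embedding.
\end{proof}

\subsection{Intertwining in ultraproducts}

For a group $K$, set $\sL(K):=L(K)\bar\otimes\cR$. For a family of groups $K=(K_s)$ and an ultrafilter $\cU$, set
$$[K]:=\prod_\cU\sL(K_s).$$
We suppress the index $s$. Subgroups, sets, and integers associated with an ultraproduct may depend on $s$ unless they are called \emph{fixed}. Assertions about them are to hold for almost all $s$, and limits are taken along $\cU$. Tuples have fixed length. An element of $[K]$ is \emph{supported on} $Z\subseteq K$ if its projection onto $\ell^2(K\setminus Z)\otimes L^2(\cR)$ tends to $0$.

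Any finite subset of $[K]$ lies in $\prod_\cU L(K)\otimes M_d$ for suitable unital matrix subalgebras $M_d\subset\cR$. It therefore commutes with the II$_1$ factor $\prod_\cU(M_d'\cap\cR)$, whose elements we call \emph{spare}.

The next definition is a version for tuples of the relative amenability of Ozawa and Popa \cite{OP}. Recall that for $H\le K$, the basic construction $\langle\sL(K),e_{\sL(H)}\rangle$ is $(\ell^\infty(K/H)\rtimes K)\bar\otimes\cR$.

\begin{df}
Let $x$ be a tuple in $[K]$ and let $H\le K$. We write $x\prec_KH$ if there are normal positive functionals $\varphi$ on $\langle\sL(K),e_{\sL(H)}\rangle$ with
$$\varphi|_{\sL(K)}\le\tau,\qquad \lim\varphi(1)>0,\qquad \lim\|\varphi\circ\operatorname{Ad}x_i-\varphi\|=0\ \text{ for all }i.$$
\end{df}

This relation passes to subtuples and to unitary conjugates of $x$. We will also use three simple observations.
\begin{itemize}
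\item If $K\le\hat K$, then $x\prec_KH$ implies $x\prec_{\hat K}H$: compress by $e_{\sL(K)}$.
\item If $H_0\le H$ has finite index, then $x\prec_KH$ implies $x\prec_KH_0$: average over the fibres of $K/H_0\to K/H$.
\item If $x$ contains two elements of $K$ generating a free group of rank two, then $x\not\prec_K1$: restrict $\varphi$ to $\ell^\infty(K)$.
\end{itemize}

\begin{lemma}\label{cosets}
Let $x\subset[K]$ and $y\subset[K']$ be tuples, and let $H\le K$.
\begin{enumerate}
\item Let $X$ be a set with commuting free actions of $K$ on the left and $K'$ on the right, such that each stabilizer of $K\curvearrowright X/K'$ lies in a conjugate of $H$. Suppose that $\xi\in\ell^2(X)\otimes L^2(\cR)$ satisfies $\|z\xi\|\le\|z\|_2$ for $z\in\sL(K)$, $\lim\|\xi\|>0$, and $\lim\|x_i\xi-\xi y_i\|=0$. Then $x\prec_KH$.
\item Suppose that $K,K'\le\hat K$ and that $v\in[\hat K]$ satisfies $xv=vy$. Let $X\subseteq\hat K$ be a union of $(K,K')$-double cosets such that $K\cap gK'g^{-1}$ lies in a $K$-conjugate of $H$ for all $g\in X$. Then either $x\prec_KH$ or $v$ is supported on $\hat K\setminus X$.
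\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose a $K$-map $X/K'\to K/H$. It gives a representation of $(\ell^\infty(K/H)\rtimes K)\bar\otimes\cR$ on $\ell^2(X)\otimes L^2(\cR)$ that commutes with the right action of $\sL(K')$. The representation is normal, since on each $K$-orbit it is equivalent to the defining one. Take $\varphi$ to be the vector functional of $\xi$. For (2), scale $v$ to a contraction and apply (1) to its component on $X$.
\end{proof}

We now go the other way, from functionals to intertwiners. The next lemma is in the spirit of Haagerup's proof of Connes's theorem \cite{Ha}.

\begin{lemma}\label{random}
Let $x,y$ be tuples in $\prod_\cU\sN$, represented by contractions that commute with subalgebras $\mathsf A,\mathsf B\subseteq\sN$ respectively. Let $(\xi_\nu)$ be countable families in $L^2(\sN)$ with
$$\lim\sum_\nu\|\xi_\nu\|_2^2>0,\qquad\lim\sum_\nu\|x_i\xi_\nu-\xi_\nu y_i\|_2^2=0.$$
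Suppose that $E_{\mathsf A'\cap\sN}(\sum\xi_\nu\xi_\nu^*)$ and $E_{\mathsf B'\cap\sN}(\sum\xi_\nu^*\xi_\nu)$ are bounded by a fixed constant $C$. Then there is a nonzero $v\in L^2(\prod_\cU\sN)$ with $xv=vy$, represented by vectors in the closed span of the sets $\mathsf A\xi_\nu\mathsf B$. The polar part of $v$ also intertwines $x$ and $y$.
\end{lemma}

\begin{proof}
The two expectations are pointwise $L^1$-limits of convex combinations of conjugations by unitaries of $\mathsf A$ and of $\mathsf B$. Replace the family by one of the form $(\sqrt{c_jc'_k}\,u_j\xi_\nu u'_k)$, where $u_j\in\mathsf A$ and $u'_k\in\mathsf B$ are unitaries and $(c_j),(c'_k)$ are probability vectors. We may then assume that $\rho=\sum\xi_\nu\xi_\nu^*$ and $\rho'=\sum\xi_\nu^*\xi_\nu$ are within $o(1)$ in $L^1$ of operators bounded by $C$. We may also assume that the family is finite.

Let $p=1_{[0,2C]}(\rho)$, $p'=1_{[0,2C]}(\rho')$, and $\eta_\nu=p\xi_\nu p'$. Since
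$$\tau((1-p)\rho)\le o(1)+C\tau(1-p)\le o(1)+\tfrac12\tau((1-p)\rho),$$
and likewise for $\rho'$, we have $\sum\|\eta_\nu-\xi_\nu\|_2^2\to0$. Put $v=\sum\zeta_\nu\eta_\nu$, where the $\zeta_\nu$ are independent and uniform on the unit circle. Then $\mathbb E\|v\|_2^2$ is bounded away from $0$, and
$$\mathbb E\|v\|_4^4\le\Big\|\sum\eta_\nu\eta_\nu^*\Big\|_2^2+\Big\|\sum\eta_\nu^*\eta_\nu\Big\|_2^2\le8C^2.$$
Moreover, $\mathbb E\|x_iv-vy_i\|_2^2$ and $\mathbb E\|v-\sum\zeta_\nu\xi_\nu\|_2^2$ tend to $0$. By the Paley--Zygmund and Markov inequalities, we can choose the $\zeta_\nu$ so that $\|v\|_2$ is bounded away from $0$, $\|v\|_4$ is bounded, and both errors tend to $0$. The $L^4$ bound ensures that $v$ represents a vector in $L^2(\prod_\cU\sN)$.
\end{proof}

Call $H\le K$ \emph{closed} if $H$ is icc and every $g\in K\setminus H$ has infinite orbit under conjugation by the centralizer $C_K(H)$. In this case $\sL(H)$ is a II$_1$ factor and equals $L(C_K(H))'\cap\sL(K)$. A result close to the case $H=1$ of the next proposition is proved in \cite{Pe}.

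\begin{prop}\label{convert}
Suppose that $H\le K$ is closed and $x\prec_KH$.
\begin{enumerate}
\item There are a tuple $y\subset[H]$ and a nonzero partial isometry $v\in[K]$ with $xv=vy$ and $v^*v\in[H]$.
\item If $C(x)$ is a factor, then $x$ is conjugate into $[H]$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\cR=\cR_1\bar\otimes\cR_2$, with both factors of type II$_1$, so that $x$ is represented in $\sN_1=L(K)\bar\otimes\cR_1$. Let $e$ be the Jones projection of $L(H)\bar\otimes\cR_1\subseteq\sN_1$. Restrict $\varphi$ to the factor $\langle\sN_1,e\rangle$ and normalize it to a state $\operatorname{Tr}(h\,\cdot)$, which is at most $C\tau$ on $\sN_1$ for a fixed $C$.

Embed $L^\infty(0,\infty)$ in $\cR_2\bar\otimes B(\ell^2)$, preserving the trace. Then $f=(1_{(r,\infty)}(h))_{r>0}$ is a projection of trace one in $\langle\sN_1,e\rangle\bar\otimes\cR_2\bar\otimes B(\ell^2)$. By \cite[Lemma 1.2.6]{Co} and the Powers--St{\o}rmer inequality,
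$$\|x_ifx_i^*-f\|_2^2\le2\|x_ihx_i^*-h\|_1^{1/2}\to0.$$
Choose $U$ with $UU^*=f$ and $U^*U=e\otimes1\otimes e_{11}$. Then $U$ is a column $(\xi_\nu e)_\nu$ with $\xi_\nu\in L^2(\sL(K))$, and $U^*x_iU=y_ie$ for contractions $y_i\in\sL(H)$. We have
$$\sum\|x_i\xi_\nu-\xi_\nu y_i\|_2^2=\|(1-f)x_if\|_2^2\to0,$$
$$E_{\sN_1}\Big(\sum\xi_\nu\xi_\nu^*\Big)\le C,\qquad E_{\sL(H)}\Big(\sum\xi_\nu^*\xi_\nu\Big)=1.$$
In particular $\|y_i\|_2\to1$, so $y$ is a tuple of unitaries in $[H]$. Lemma \ref{random}, with $\mathsf A=\cR_2$ and $\mathsf B=L(C_K(H))$, gives a nonzero partial isometry $v$ with $xv=vy$.

Since $C(y)$ contains $\prod_\cU\mathsf B$, the center of $C(y)$ lies in $[H]$. Choose a nonzero central projection $z$ of $C(y)$ on which the center-valued trace of $v^*v$ is bounded below. If $p_0$ is a spare projection of small enough trace, then $p=zp_0$ is subequivalent to $v^*v$ in $C(y)$. So we can arrange that $v^*v=p\in[H]$, proving (1).

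For (2), choose $p_0$ so that $\tau(p)=1/n$ for a fixed integer $n$. As $C(x)$ and $[H]$ are II$_1$ factors, there are $w_1,\dots,w_n\in C(x)$ and $u_1,\dots,u_n\in[H]$ with $w_j^*w_j=vv^*$, $u_j^*u_j=p$, and $\sum w_jw_j^*=\sum u_ju_j^*=1$. Then $u=\sum w_jvu_j^*$ is unitary and $u^*xu=\sum u_jyu_j^*\subset[H]$.
\end{proof}

The following notion strengthens that of good unitaries in \cite{GH}.

\begin{df}
A tuple $x$ in $\n$ is \emph{tame} if $C(x)$ is a factor and there is a constant $\kappa$ such that $\|z-E_{C(x)}(z)\|_2\le\kappa\max_i\|[z,x_i]\|_2$ for all $z\in\n$.
\end{df}

Suppose that $\n\subseteq\m$ is existential, $\n$ is an ultraproduct, and $x\subset\n$ is tame in $\m$. Then $x$ is tame in $\n$. Indeed, $E_{C(x)}$ preserves $\n$, since it is a limit of averages over words in $x$, and factoriality descends by Facts \ref{ec}(2).

\begin{lemma}\label{gap}
Let $x$ be tame in $[K]$, with constant $\kappa$. Let $\cP$ be either $[H]$ with $H$ closed, or $\prod_\cU M_d$ with $M_d\subset\cR$ and $K$ icc. Suppose that $\|x_i-E_\cP(x_i)\|_2\le1/(8\kappa)$ for all $i$. Then there are a spare matrix algebra $M_n$, with $n$ fixed, a tuple $y$ in the algebra generated by $\cP$ and $M_n$, and $v\ne0$ with $xv=vy$. In the second case, $M_n$ can be taken to commute with $\cP$.
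\end{lemma}

\begin{proof}
In both cases $\cP$ is the commutant of $\mathcal A=\cP'\cap[K]$. A unitary $w\in\mathcal A$ satisfies $\|[w,x_i]\|_2\le1/(4\kappa)$, so it is within $1/4$ of $C(x)$. Hence each unitary $u\in W^*(x)$ satisfies $\|[u,w]\|_2\le1/2$ for all such $w$, and so $\|u-E_\cP(u)\|_2\le1/2$.

Apply Popa's intertwining theorem \cite[Section 2]{Po06} inside a separable $E_\cP$-invariant subalgebra containing $x$. It gives a homomorphism $\psi:W^*(x)\to M_n(\cP)$, possibly nonunital, and a nonzero row $(v_j)\in M_{1,n}([K])$ with $z(v_j)=(v_j)\psi(z)$ for $z\in W^*(x)$. Take spare matrix units $e_{jk}$ commuting with all of these data. Put $v=\sum v_je_{1j}$, and let $y_i$ be $\sum\psi(x_i)_{jk}e_{jk}$, extended by $1$ on the complement of its support.
\end{proof}

\begin{cor}\label{minimal}
Let $x$ be tame in $[K]$, and let $H_S\le K$ be closed subgroups indexed by the finite subsets $S$ of some set. If $x$ is conjugate into some $[H_S]$, then $S$ can be chosen so that, in addition, $x\not\prec_KH_{S\setminus\{i\}}$ for every choice of $i\in S$.
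\end{cor}

\begin{proof}
For each $s$, take $S$ minimal such that some conjugate of $x$ is within $1/(8\kappa)$ of $\sL(H_S)$. By Lemmas \ref{gap} and \ref{cosets} and Proposition \ref{convert}, $x$ is conjugate into $[H_S]$. If $x\prec_KH_{S\setminus\{i\}}$, then Proposition \ref{convert} contradicts minimality.
\end{proof}

The proof of the next corollary identifies a commutant with an ultraproduct of subalgebras. For such results in matrix ultraproducts, without any factoriality assumption, see \cite{ALT}.

\begin{cor}\label{matrix}
Let $K$ be icc, let $x$ be tame in $[K]$, and suppose that $x\prec_K1$. Then for any tuple $y\subset C(x)$ there is a unitary $u\in C(y)$ such that $uxu^*$ commutes with $x$.
\end{cor}

\begin{proof}
Call $d$ \emph{admissible} if $x$ is conjugate into $\prod_\cU M_d$. This does not depend on the choice of the unital copy of $M_d$, and admissible $d$ exist by Proposition \ref{convert}. The last two paragraphs of the proof of that proposition, with the $u_j$ now chosen in $[K]$, also show the following.
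\begin{itemize}
\item[($*$)] Suppose that $q\in\prod_\cU M_d$ is a projection of rank $d'$ and that $xv=vx'$, where $0\ne v=vq$ and $x'$ is a tuple of unitaries of $q(\prod_\cU M_d)q$. Then some $d''\le d'$ is admissible.
\end{itemize}
Indeed, $z$ now lies in $q(\prod_\cU M_d)q$, and $\sum u_jx'u_j^*$ lies in a unital copy of $z(\prod_\cU M_d)z$.

For each $s$, let $d_0$ be least such that some conjugate of $x$ is within $1/(8\kappa)$ of $M_{d_0}$. Every admissible $d$ is at least $d_0$. By Lemma \ref{gap} and ($*$), some admissible $d$ is at most $nd_0$, with $n$ fixed. Hence there is an admissible $d$ such that no $d'\le2d/3$ is admissible. Assume that $x\subset\prod_\cU M_d$. By ($*$), the commutant of $x$ in $\prod_\cU M_d$ is trivial.

Write $\sL(K)=M_d\otimes\sN$. We claim that $C(x)=\prod_\cU\sN$. Otherwise there is a nonzero contraction $z\in C(x)$ of the form $\sum\xi_\nu\otimes\eta_\nu$, with $(\eta_\nu)$ an orthonormal basis of $L^2(\sN)$ and $\tau(\xi_\nu)=0$. We have $\sum\xi_\nu\xi_\nu^*=E_{M_d}(zz^*)\le1$, and similarly $\sum\xi_\nu^*\xi_\nu\le1$. Lemma \ref{random} then gives a nonzero vector of trace zero in $L^2(\prod_\cU M_d)$ commuting with $x$, which is impossible.

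So $y$ commutes with $\prod_\cU M_d$, and we can take $u$ to be the flip between $M_d$ and a spare copy of $M_d$.
\end{proof}

\subsection{McDuff's examples}

Given a group $\Gamma$, take copies $\Gamma_j$ of it for $j\ge1$, and set $P_n:=\bigoplus_{j\ge n}\Gamma_j$. Let $S_\infty$ be the group of finitely supported permutations of the indices. For $\delta\in\{0,1\}$, let $W:=P_1$ if $\delta=0$ and $W:=P_1\rtimes S_\infty$ if $\delta=1$. Define
$$T_\delta(\Gamma):=\langle W,\ \lambda_1,\lambda_2,\ldots\mid[\lambda_j,P_j]=1\text{ for all }j\rangle.$$
Identifying $\Gamma$ with $\Gamma_1$, let $K_\balpha$ be the increasing union of the groups $T_{\balpha(0)}\circ\cdots\circ T_{\balpha(n)}(\mathbb F_2)$. Then $\m_\balpha:=L(K_\balpha)$. If $\balpha^j$ denotes $\balpha$ with its first $j$ digits removed, then $K_{\balpha^j}=T_{\balpha(j)}(K_{\balpha^{j+1}})$.

We need some notation for $T=T_\delta(\Gamma)$. Let $F_n$ be generated by $\lambda_1,\dots,\lambda_n$, the $\Gamma_j$ with $j<n$, and, if $\delta=1$, the group $S_{<n}$ of permutations of $\{1,\dots,n-1\}$. The $F_n$ increase to $T$, and $F_n$ commutes with $P_n$. Set
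$$N_n:=F_nP_n,\qquad W_n:=P_1\rtimes S_{<n}\ \ (\delta=1),\qquad a_n:=(\lambda_1,\lambda_n)\ \ (n\ge2).$$
If $\delta=1$, we also set $a_1:=(\lambda_1,\pi\lambda_1\pi)$, where $\pi=(1\ 2)$.

\begin{lemma}\label{groups}
Suppose that $\Gamma$ is icc and nontrivial.
\begin{enumerate}
\item The group $\langle a_n\rangle$ is free of rank two, centralizes $P_n$, and meets each conjugate of $W$ trivially. Every $g\in T\setminus P_n$ has cyclic centralizer in $\langle a_n\rangle$.
\item If $p$ and $gpg^{-1}$ lie in $P_1$ and $p_j\ne1$, then $g\Gamma_jg^{-1}=\Gamma_{j'}$ for some $j'$ with $(gpg^{-1})_{j'}\ne1$. The normalizer of $\Gamma_j$ is $\Gamma_j\times C_T(\Gamma_j)$.
\item We have $N_n=F_n\times P_n$. If $g\notin N_n$, then $N_n\cap gN_ng^{-1}$ lies in $P_{n+1}$ when $\delta=0$, and in an $N_n$-conjugate of $W_n$ when $\delta=1$.
\item The group $T$ is icc, as are $F_n$ and $C_T(\Gamma_n)$ for $n\ge2$.
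\end{enumerate}
\end{lemma}

\begin{proof}
The group $T$ is a multiple HNN extension of $W$, and by Britton's lemma $\langle a_n\rangle$ is free and acts freely on the Bass--Serre tree. Suppose that $g$ centralizes a noncyclic subgroup of $\langle a_n\rangle$. Then $g$ fixes both ends of the axis of each nontrivial element of this subgroup. As it fixes at least three ends, $g$ is elliptic, and so it fixes these axes pointwise. One of them contains an edge labelled $\lambda_n$, whose stabilizer is $P_n$. This proves (1).

For (2), write $g=w_0\lambda_{j_1}^{\pm1}w_1\cdots\lambda_{j_r}^{\pm1}w_r$ in reduced form. By Britton's lemma, the conjugate of $p$ by $w_l\cdots w_r$ lies in $P_{j_l}$ for each $l\ge1$. The same then holds for every element of $\Gamma_j$. So $g$ acts on $p$ and on $\Gamma_j$ as $w_0\cdots w_r\in W$ does, and both assertions follow.

For (3), $F_n\cap P_n=1$ because $P_n$ has trivial center. The rest follows from the decompositions $T=N_n*_{P_{n+1}}\langle P_{n+1},\lambda_j:j>n\rangle$ when $\delta=0$ and $T=N_n*_{W_n}\langle W,\lambda_j:j>n\rangle$ when $\delta=1$.

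For (4), an element with finite orbit under $\langle a_n\rangle$ lies in $P_n$, by (1). This handles $T$ and $F_n$. The group $C_T(\Gamma_n)$ contains $a_n$ and meets $P_n$ in the icc group $P_{n+1}$, so it too is icc.
\end{proof}

In particular, each $\m_\balpha$ is a II$_1$ factor. It has noncommuting central sequences, so $\m_\balpha\cong\sL(K_\balpha)$.

When $\mathbb F_2$ acts on a set with cyclic stabilizers, the permutation representation is weakly contained in the regular one, and hence has a spectral gap that does not depend on the action. By Lemma \ref{groups}(1), the pair $a_n$ therefore satisfies the inequality in the definition of tameness, with a universal $\kappa$. The same holds when $a_n$ is placed diagonally in some of the coordinates of $T^t$. The commutant is then $[H]$, where $H$ is the centralizer of the pair. Compare \cite[Section 2]{BCI}.

Call a tuple of elements of $T$ \emph{standard} if, for some $n\ge2$, it contains $a_n$ and lies in $F_n$. Its centralizer is then $P_n$. Every finite subset of $T$ is contained in a standard tuple.

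\begin{lemma}\label{tame}
Let $A=T_\epsilon(\Gamma)$, where $\Gamma$ is one of the groups $K_\balpha$, and let $Q$ be icc. Let $x$ be either a standard tuple of $A$, or a standard tuple of $\Gamma$ placed in $\Gamma_n$ with $n\ge2$.
\begin{enumerate}
\item The tuple $x$ is tame in $[A\times Q]$, and $C(x)=[C_A(x)\times Q]$.
\item If $\epsilon=0$, then $x$ has no commuting conjugate in $[A\times Q]$.
\item If $x$ is placed in $\Gamma_2$, then $x$ has no commuting conjugate in $[P_2\times Q]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the free group generated by the distinguished pair in $x$. By Lemma \ref{groups}(1,2), $F$ acts on $A\setminus C_A(x)$ with cyclic stabilizers. Moreover, $C_A(x)$ is either some $P_m$ or $C_\Gamma(x)\times C_A(\Gamma_n)$, so it is icc. This gives (1).

In (2) and (3), $F$ meets each conjugate of the centralizer of $x$ in the ambient group trivially. For standard tuples of $A$, this is Lemma \ref{groups}(1). In the other cases, first apply the retraction of the ambient group onto $\Gamma_n$. By Lemma \ref{cosets}, a commuting conjugate would give $x_0\prec_F1$ for the pair $x_0$ generating $F$, which is impossible.
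\end{proof}

The group $T_0(\Gamma)$ is a graph product of copies of $\Gamma$ and $\mathbb Z$, and $T_1(\Gamma)$ is a semidirect product of such a graph product by $S_\infty$. Soficity is preserved by graph products \cite{CHR} and by subgroups, direct limits, and extensions with amenable quotient \cite{ES2}. So every $K_\balpha$ is sofic. Recall also that $L(H)$ embeds in $\cR^\cU$ when $H$ is sofic \cite{ES1}.

\begin{lemma}\label{exist}\
\begin{enumerate}
\item If $H'$ is sofic, then $\sL(H)\subseteq\sL(H\times H')$ is existential.
\item Let $T=T_0(\Gamma)$, with $\Gamma$ icc and sofic. Then $\sL(P_2^t)\subseteq\sL(T^t)$ is existential, and so is $\sL(F_n)\subseteq\sL(T)$ for $n\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), embed $L(H')$ in $\cR'\cap\cR^\cU$. For (2), we use Popa's theorem \cite{Po95} that $B\subseteq B*L(\mathbb Z)$ is existential for every separable II$_1$ factor $B$. Since
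$$N_n=(F_n\times\Gamma_n)\times P_{n+1},\qquad N_{n+1}=((F_n\times\Gamma_n)*\mathbb Z)\times P_{n+1},$$
the inclusion $L(N_n)\subseteq L(N_{n+1})$ is existential for $n\ge2$. Hence so is $L(N_n)\subseteq L(T)$. Now apply (1).
\end{proof}

\section{The main result}

\begin{df}
Let $A$ and $G$ be groups. An \emph{$(A,G)$-inclusion} is an existential inclusion $\n\subseteq\m$ in which $\m=[A\times Q]$ for some icc groups $Q$, and $\n\cong[G^t]$ for some positive integers $t$. The two ultrafilters may differ. We write $A\rightsquigarrow G$ if every finite subset of $A$ is contained in $\n$ for some $(A,G)$-inclusion.
\end{df}

We may change the identification of $\n$ with $[G^t]$ by an inner automorphism. Thus a tuple that is conjugate into $[H]$, for some $H\le G^t$, may be assumed to lie in $[H]$.

Until Theorem \ref{main}, we fix $A=T_\epsilon(\Gamma)$ and $G=T_\delta(\Delta)$, where $\Gamma$ and $\Delta$ are among the groups $K_\balpha$. The symbols $P_n,F_n,N_n,W_n,a_n,\lambda_n$ refer to $G$, and they carry a superscript $A$ when they refer to $A$. We write $\prec$ for $\prec_{G^t}$. Set
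$$(P,c):=(P_2,a_2)\ \text{ if }\delta=0,\qquad(P,c):=(P_1,a_1)\ \text{ if }\delta=1.$$
For $H\le G$ and $i\le t$, let $H\at i$ be the group of elements of $G^t$ whose $i$th coordinate lies in $H$. A superscript $(i)$ means that an object is placed in the $i$th coordinate. Thus $C(c^{(i)})=[P\at i]$. We say that a tuple $x\subset[G^t]$ is \emph{active at $i$} if $x\not\prec P\at i$.

We will twice use the following normalization.
\begin{itemize}
\item[($**$)] Given a tuple in $[G^t]$ and a coordinate $i$, there is a unitary in $[G^{(i)}]$ that conjugates the tuple into $\prod_\cU L(F_m^t)\otimes1$ for some $m$.
\end{itemize}
To see this, note that the tuple lies in some $\prod_\cU L(F_{m_0}^t)\otimes M_d$, and flip $M_d$ with a copy of $M_d$ inside $L(P_{m_0}^{(i)})$.

\begin{lemma}\label{active}
A tame tuple $x\subset[G^t]$ is either conjugate into $[P^t]$ or active at some $i$.
\end{lemma}

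\begin{proof}
Apply Corollary \ref{minimal} to the closed subgroups $H_S=\bigcap_{i\notin S}P\at i$, and assume that $x\subset[H_S]$. If $S=\emptyset$, we are done, so let $i\in S$. If $x$ is not active at $i$, then it is conjugate into $[P\at i]$. For any $g$, the group $H_S\cap gP\at ig^{-1}$ is an $H_S$-conjugate of $H_{S\setminus\{i\}}$. Lemma \ref{cosets} then gives $x\prec H_{S\setminus\{i\}}$, a contradiction.
\end{proof}

The next proposition is the only place where a deformation is used. The deformation is of the kind introduced in \cite{IPP}, and Claim 1 follows the strategy of \cite{Pe}.

\begin{prop}\label{solid}
Two commuting tame tuples in $[G^t]$ cannot be active at the same coordinate.
\end{prop}

\begin{proof}
Let $a$ and $x$ be commuting tame tuples in $\n=[G^t]$, with $a$ active at $i$. We show that $x\prec P\at i$.

Set $(W_*,j_0):=(N_1,2)$ if $\delta=0$, and $(W_*,j_0):=(W,1)$ if $\delta=1$. Form $\tilde G$ from $G$ by adjoining, for each $j\ge j_0$, a second stable letter $\lambda_j'$ centralizing $P_j$. Then $\tilde G=G*_{W_*}G'$, where $G'=\langle W_*,\lambda'_j:j\ge j_0\rangle$. Let $\tilde\n$ be obtained from $\n$ by replacing the $i$th coordinate with $\tilde G$. For $g\in\tilde G\setminus G$, the group $G\cap gGg^{-1}$ lies in a $G$-conjugate of $P$. So by Lemma \ref{cosets},
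$$C:=C_\n(a)=C_{\tilde\n}(a).$$

Realize $L(\langle\lambda_j,\lambda'_j\rangle)$ as the algebra generated by two free semicircular elements, with $\lambda_j$ and $\lambda_j'$ given by the same function of the first and of the second. Rotating each such pair through the angle $r\pi/2$, and fixing $L(W_*)$, defines a continuous one-parameter group $(\theta_r)$ of automorphisms of $L(\tilde G)$. The map $\theta_1$ restricts to the natural isomorphism $G\to G'$. Changing the sign of the second semicircular in each pair gives an automorphism $\varrho$ that fixes $L(G)$ and satisfies $\varrho\theta_r=\theta_{-r}\varrho$. These maps act on $\tilde\n$, with $r$ allowed to depend on $s$. Say that $r$ is \emph{inner} if $\theta_r|_C=\operatorname{Ad}v|_C$ for some unitary $v\in\tilde\n$. If $r$ is inner, then so is $2r$.

\claim1 The value $r=1$ is inner.

\pclaim1 For each $s$, define
$$g_s(r):=\inf_v\sup_z\Big(\|\theta_r(z)v-vz\|_2-2\kappa\max_k\|[z,a_k]\|_2\Big).$$
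Here $v$ ranges over the unitaries of the $s$th factor of $\tilde\n$, $z$ ranges over the unit ball of the $s$th factor of $\n$, and the $a_k$ are the entries of $a$. By tameness,
$$g(r):=\lim g_s(r)=\inf_v\sup_{z\in C,\ \|z\|\le1}\|\theta_r(z)v-vz\|_2.$$

We first show that $r$ is inner whenever $g(r)\le1/2$. In this case, for a suitable $v$, the element of least norm in the closed convex hull of the elements $\theta_r(z)vz^*$, for unitary $z\in C$, is a nonzero intertwiner between $\theta_r|_C$ and the inclusion of $C$. The algebra $C'\cap\tilde\n$ contains $a$, so its center lies in $C$ and is therefore trivial. Thus $C'\cap\tilde\n$ and $\theta_r(C)'\cap\tilde\n$ are both factors. It follows that a maximal intertwining partial isometry is unitary.

Next, choose $r=2^{-n}$ tending to $0$ fast enough that $\theta_r(a)=a$. For $z\in C$ we have $\theta_r(z)\in C_{\tilde\n}(a)\subseteq\n$. Hence $\theta_r(z)=\varrho\theta_r(z)=\theta_{-r}(z)$, and so $2r$ is inner. We may therefore let $r_s$ be the largest number of the form $2^{-n}$, $n\ge0$, with $g_s(r_s)\le1/2$. Then $r=(r_s)$ is inner, so $g(2r)=0$. By maximality, $r_s=1$ for almost all $s$. This proves the claim.

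\medskip
As $x\subset C$, there is a unitary $v\in\tilde\n$ with $xv=v\theta_1(x)$. Each group $G\cap gG'g^{-1}$ lies in a $G$-conjugate of $W_*$, so $x\prec W_*\at i$ by Lemma \ref{cosets}.

Suppose that $\delta=1$. The group $\tilde G$ is the increasing union of the amalgams $\langle W_m,\lambda_j:j\ge1\rangle*_{W_m}\langle W_m,\lambda'_j:j\ge1\rangle$. For large $m$, both $x$ and $v$ are represented using this subgroup, and the same argument gives $x\prec W_m\at i$. Since $P$ has finite index in $W_m$, we are done in this case. The case $\delta=0$ is completed by the next claim.

\claim2 If $\delta=0$ and $x\prec H:=N_1\at i$, then $x\prec P\at i$.

\pclaim2 Write $\sN=\sL(G^t)$ and let $\varphi$ witness $x\prec H$. Let $\xi\in L^2(\sN)\otimes_{\sL(H)}L^2(\sN)$ be the square root of its density. The element $\lambda_1^{(i)}$ is central in $H$. So the diffuse algebra that it generates acts in the middle of this tensor product, by central elements of the basic construction. Choose a projection $q$ in this algebra that splits $\xi$ into parts $\xi_1$ and $\xi_2$ of equal norm, corresponding to $q$ and $1-q$.

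Each $\xi_k$ asymptotically commutes with $x$. Its left and right vector functionals on $\sN$ coincide and have a density $0\le h_k\le1$. Thus $h_1$ and $h_2$ are nonzero positive elements of the factor $C(x)$, and there is a unitary $w\in C(x)$ with $\tau(h_1wh_2w^*)>0$. The vector $\eta=\xi_1\otimes_\sN w\xi_2$ has squared norm $\tau(h_1wh_2w^*)$. It asymptotically commutes with $x$ and satisfies $\|z\eta\|\le\|z\|_2$ for $z\in\sN$. Moreover, it lies in
$$L^2(\sN)\otimes_{\sL(H)}qL^2(\sN)(1-q)\otimes_{\sL(H)}L^2(\sN).$$
Since $q$ is central in $\sL(H)$, the middle term is orthogonal to $L^2(\sL(H))$. So $\eta\in\ell^2(X)\otimes L^2(\cR)$, where $X=G^t\times_H(G^t\setminus H)\times_HG^t$. The stabilizers of $G^t\curvearrowright X/G^t$ are conjugates of groups $H\cap gHg^{-1}$ with $g\notin H$. These groups lie in $P\at i$ by Lemma \ref{groups}(3), so Lemma \ref{cosets}(1) applies.
\end{proof}

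We can now descend one level. The cases $\epsilon=0$ and $\epsilon=1$ need different arguments.

\begin{prop}\label{zero}
Suppose that $\epsilon=0$ and $A\rightsquigarrow G$. Then $\delta=0$, and either $A\rightsquigarrow\Delta$ or $\Gamma\rightsquigarrow\Delta$.
\end{prop}

\begin{proof}
Let $a$ be a fixed standard tuple of $A$, with centralizer $P^A_n$. Let $x$ be a fixed standard tuple of $\Gamma$, placed in $\Gamma_n$. It is enough to show that $\delta=0$ and that there is either an $(A,\Delta)$-inclusion containing $a$ or a $(\Gamma,\Delta)$-inclusion containing $x$.

Set $b:=(a,x,\lambda^A_{n+1})$, a standard tuple of $A$, and take an $(A,G)$-inclusion $\n\subseteq\m$ with $b\subset\n$. The tuples $a,x,b$ are tame in $\n$. If $\delta=1$, then every tuple in $[P^t]$ has a commuting conjugate, obtained from a permutation and a unitary of $\cR$. So by Lemma \ref{tame}(2), $\delta=0$ as soon as $a$ or $x$ is conjugate into $[P^t]$. In that case $[P^t]\subseteq\n$ is existential by Lemma \ref{exist}. That lemma also lets us replace $P^t$ by a finite power of $\Delta$ large enough to carry the tuple.

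If $a$ is conjugate into $[P^t]$, we therefore obtain an $(A,\Delta)$-inclusion containing $a$. By Lemma \ref{active}, we may assume instead that $a$ is active at some $i'$. Set $D:=N^A_n\times Q$. The algebra $[D]$ contains $C_\m(a)$, and it contains $C_\m(x)$ by Lemma \ref{groups}(3).

\claim1 If $b$ is active at $i$ and $c^{(i)}\subset[D]$, then $[P\at i]\subseteq[D]$.

\pclaim1 Otherwise some element of $\m$ commutes with $c^{(i)}$ and is not supported on $D$. By Lemmas \ref{groups}(3) and \ref{cosets}, $c^{(i)}\prec_{A\times Q}P^A_{n+1}\times Q$. This subgroup is closed, and $[P^A_{n+1}\times Q]=C_\m(b)$. Proposition \ref{convert}(1) gives a nonzero partial isometry $v$ and a tuple $y$ with
$$c^{(i)}v=vy,\qquad y\subset C(b),\qquad v^*v\in C(b).$$
By Facts \ref{ec}(2), we can find such $v$ and $y$ in $\n$. The tuple $b'=vbv^*+1-vv^*$ commutes with $c^{(i)}$, so it lies in $[P\at i]$. Since $bv^*=v^*b'$, we get $b\prec P\at i$, a contradiction.

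\claim2 The tuple $x$ is conjugate into $[P^t]$.

\pclaim2 Otherwise $x$ is active at some $i$. By Proposition \ref{solid}, $a$ is not active at $i$. So $i\ne i'$, and we may assume that $a\subset[P\at i]$. Using ($**$) in the coordinate $i'$, we may also assume that $b\subset\prod_\cU L(F_m^t)\otimes1$. Note that $b$ is active at both $i$ and $i'$.

Now $c^{(i)}\subset C(a)\subseteq[D]$, so $[P\at i]\subseteq[D]$ by Claim 1. In particular $c^{(i')}\subset[D]$, so $[P\at{i'}]\subseteq[D]$ as well. Let $e$ be the tuple consisting of $a_m^{(i)}$ and the diagonal copy of $a_m$ in the remaining coordinates. Then $e\subset[D]$, and
$$C_\n(e)=[P_m^t]\subseteq C_\n(b).$$
On the other hand, $\Gamma_n$ is a direct factor of $D$, and every finite subset of $\Gamma$ has nontrivial centralizer. So there are nontrivial $\zeta\in\Gamma_n$ representing an element of $C_\m(e)$. This element does not commute with $\lambda^A_{n+1}$, which contradicts Facts \ref{ec}(2).

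\medskip
By Claim 2, $\delta=0$ and we may assume that $x\subset[P^t]$. Then $c^{(i')}\subset C(x)\subseteq[D]$, so Claim 1 gives $[P^t]\subseteq[D]$. This inclusion is existential, since $[P^t]\subseteq\m$ is. Finally, $D=\Gamma_n\times(F^A_n\times P^A_{n+1}\times Q)$, and the second factor is icc. We thus have a $(\Gamma,\Delta)$-inclusion containing $x$.
\end{proof}

\begin{prop}\label{one}
Suppose that $\epsilon=1$ and $A\rightsquigarrow G$. Then $\delta=1$ and $\Gamma\rightsquigarrow\Delta$.
\end{prop}

\begin{proof}
Let $x$ be a fixed standard tuple of $\Gamma$, placed in $\Gamma_2$, and write $x^l$ for its copy in $\Gamma_l$. Set $b:=(a^A_2,a^A_3,x)$, and take an $(A,G)$-inclusion $\n\subseteq\m$ with $b\subset\n$. Both $x$ and $b$ are tame in $\n$, and $C_\m(b)=[P^A_3\times Q]$. We begin with an observation.
\begin{itemize}
\item[($\dagger$)] For any tuples $e\subset\n$ and $e_0\subset C_\n(b)$, there is a unitary $u\in C_\n(e_0)$ such that $uxu^*$ commutes with $e$.
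\end{itemize}
Indeed, in $\m$ the transposition $(2\ l)$ has this property for large $l$, and Facts \ref{ec}(2) applies.

\claim1 We have $x\not\prec1$ and $\delta=1$.

\pclaim1 If $x\prec1$, then Corollary \ref{matrix} gives a commuting conjugate of $x$ by a unitary in $C(a^A_2)\subseteq[P^A_2\times Q]$. This contradicts Lemma \ref{tame}(3).

Now choose $m$ with $x\subset[F_m^t]$. By ($\dagger$), applied to the diagonal copy of $a_m$, the tuple $x$ is conjugate into $[P_m^t]$. If $\delta=0$, there is a retraction $G\to P_m$ that kills $F_m$, so $F_m$ meets each conjugate of $P_m$ trivially. Lemma \ref{cosets} would then give $x\prec1$. This proves the claim.

\medskip
Call a pair $\iota=(i,j)$, with $i\le t$ and $j\ge1$, a \emph{site}. Write $\Delta_\iota:=\Delta_j^{(i)}$ and $\Delta_S:=\prod_{\iota\in S}\Delta_\iota$. These subgroups of $G^t$ are closed. We have just seen that $x$ is conjugate into $[\Delta_S]$ for some finite set $S$ of sites. By Corollary \ref{minimal}, we can choose $S$ so that $x\not\prec\Delta_{S\setminus\{\iota\}}$ for all $\iota\in S$. By Claim 1, $S\ne\emptyset$.

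\claim2 If $(i,j)\in S$, then $b$ is active at $i$.

\pclaim2 Otherwise we may assume that $b\subset[P\at i]$, so that $c^{(i)}$ commutes with $b$. Choose $m$ with $x\subset[H\at i]$, where $H=\Delta_1\times\dots\times\Delta_{m-1}$. Apply ($\dagger$) with $e_0=c^{(i)}$ and $e=a_m^{(i)}$. We get a unitary in $[P\at i]$ that conjugates $x$ into $[P_m\at i]$. Since $P=H\times P_m$, Lemma \ref{cosets} gives $x\prec1\at i$. So $x$ is conjugate both into $[1\at i]$ and into $[\Delta_S]$. As $1\at i$ is normal, Lemma \ref{cosets} now gives $x\prec\Delta_{S\setminus\{(i,j)\}}$, a contradiction.

\medskip
Using ($**$), we assume from now on that $b\subset\prod_\cU L(F_m^t)\otimes1$. By Claim 2 and Lemmas \ref{groups}(3) and \ref{cosets}, and because $P$ has finite index in $W_m$,
\begin{equation}\label{norm}
C_\n(b)\subseteq[N_m\at i]\qquad\text{whenever }(i,j)\in S.
\end{equation}
Call a site $(i,j)$ \emph{far} if $j\ge m$. For such a site, $\Delta_{(i,j)}$ is a direct factor of $N_m\at i$, and $[\Delta_{(i,j)}]\subseteq C_\n(b)$.

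For $k=1,2$, let $S_k$ be a set of far sites obtained from $S$ by an element of $S_\infty^t$, and let $x_k\subset[\Delta_{S_k}]$ be a conjugate of $x$. Then $x_k$ commutes with $b$, and $x_k\not\prec\Delta_{S_k\setminus\{\iota\}}$ for all $\iota\in S_k$.

\claim3 If $S_1\cap S_2\ne\emptyset$, then there is $l\ge3$ such that $x_1$ and $x_2$ are both conjugate to $x^l$ within $C_\m(b)$.

\pclaim3 Write $x_k=u_kxu_k^*$, and let
$$X_l:=\{g\in A\times Q:g\Gamma_2g^{-1}=\Gamma_l\}.$$
If $g\notin\bigcup_{l\ge3}X_l$, then $\Gamma_2\cap g^{-1}(P^A_3\times Q)g=1$ by Lemma \ref{groups}(2). Since $x\not\prec_{\Gamma_2}1$, Lemma \ref{cosets}, applied to $u_k^*$, shows that $u_k$ is supported on $\bigcup_{l\ge3}X_l$. Let $\mu_k(l)$ be the squared norm of its component on $X_l$, for $l\ge3$.

We first show that $\lim\mu_1(J)\mu_2(J^c)=0$ for every $J\subseteq\{3,4,\ldots\}$, where $J^c$ is the complement in this set. Suppose not, and write $\Gamma_J:=\bigoplus_{l\in J}\Gamma_l$. By Lemma \ref{cosets}, $x_1\prec_{P_3^A\times Q}\Gamma_J$ and $x_2\prec_{P_3^A\times Q}\Gamma_{J^c}$. Proposition \ref{convert}(1) gives nonzero partial isometries $v_k\in C_\m(b)$ and tuples $y_k$ with $x_kv_k=v_ky_k$. Here $y_1$ and $p_1:=v_1^*v_1$ lie in $[\Gamma_J]$, while $y_2$ and $p_2:=v_2^*v_2$ lie in $[\Gamma_{J^c}]$. Multiplying $v_2$ by a unitary from $\cR$, we may assume that $(y_1,p_1)$ and $(y_2,p_2)$ involve commuting matrix subalgebras of $\cR$. Then they commute with each other, and $p_1p_2\ne0$.

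Let $e\subset\n$ be the diagonal copy of $a_{m'}$, where $m'>j$ for all $(i,j)\in S_1$. We can move the finitely many copies of $\Gamma$ that carry $y_2$ to large indices by a permutation, and move its matrix subalgebra to a spare one. This gives a unitary $\pi\in\m$ that commutes with $y_1$ and $p_1$, such that $y:=\pi y_2\pi^*$ commutes with $e$. Put $w:=v_1\pi v_1^*$ and $V:=v_1^*wv_1v_2^*=\pi p_1v_2^*$. Then
$$v_1,v_2\in C(b),\qquad w\in C(x_1),\qquad y\subset C(e),\qquad V\ne0,\qquad yV=Vx_2.$$
By Facts \ref{ec}(2), these conditions, with $V=v_1^*wv_1v_2^*$, can be satisfied by some $v_1,v_2,w,y$ in $\n$. We now work with such a solution, so that $y\subset[P_{m'}^t]$.

Fix $\iota=(i,j)\in S_1\cap S_2$, and let $Z$ be the set of $g\in G^t$ such that $g\Delta_\iota g^{-1}=\Delta_{\iota'}$ for some $\iota'\in S_1$. The set $Z$ is invariant under multiplication by $N_m\at i$ on either side. For $g\notin Z$, Lemma \ref{groups}(2) gives $\Delta_{S_1}\cap g^{-1}\Delta_{S_1}g\subseteq\Delta_{S_1\setminus\{\iota\}}$. So Lemma \ref{cosets}, applied to $w^*$, shows that $w$ is supported on $Z$. By \eqref{norm}, $V$ is also supported on $Z$. But for $g\in Z$ we have $\Delta_{S_2}\cap g^{-1}P_{m'}^tg\subseteq\Delta_{S_2\setminus\{\iota\}}$. Lemma \ref{cosets}, applied to $V^*$, now gives $x_2\prec\Delta_{S_2\setminus\{\iota\}}$, a contradiction.

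For a uniformly random $J$, the mean of $\mu_1(J)\mu_2(J^c)$ is $\frac14(1-\sum_l\mu_1(l)\mu_2(l))+o(1)$. It follows that there is a single $l$ with $\lim\mu_1(l)=\lim\mu_2(l)=1$. Set
$$Q':=\Gamma_{\{3,4,\ldots\}\setminus\{l\}}\times Q,\qquad Q'':=C_A(\Gamma_l)\times Q,$$
so that $C_\m(b)=[\Gamma_l\times Q']$. By Lemma \ref{groups}(2), the unitary $u:=u_k\cdot(2\ l)$ lies in $[\Gamma_l\times Q'']$. It satisfies $x_ku=ux^l$.

It remains to replace $u$ by a unitary in $C_\m(b)$. Let $q\in C_\m(b,x_k)$ be a nonzero projection. Expand $qu=\sum_g\xi_gg$, where $g$ runs over representatives of the right cosets of $Q'$ in $Q''$ and $\xi_g\in\sL(\Gamma_l\times Q')$. Each $g$ commutes with $\Gamma_l$, so
$$\sum\|x_k\xi_g-\xi_gx^l\|_2^2\to0,\qquad\sum\xi_g\xi_g^*=q,\qquad E_{L(\Gamma_l)}\Big(\sum\xi_g^*\xi_g\Big)\le1,$$
where the first sum is taken entry by entry. Lemma \ref{random}, with $\mathsf A=\mathbb C$ and $\mathsf B=\sL(Q')$, gives a nonzero intertwiner between $x_k$ and $x^l$ in $qC_\m(b)$. Since $q$ was arbitrary and $C_\m(b,x^l)=[C_\Gamma(x)\times Q']$ is a factor, a maximal intertwining partial isometry in $C_\m(b)$ is unitary. This proves the claim.

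\claim4 The set $S$ consists of a single site.

\pclaim4 Otherwise we can choose $S_1$ and $S_2$ that intersect, together with a site $\iota=(i,j)\in S_1\setminus S_2$. By Claim 3, $x_1$ and $x_2$ are conjugate within $C_\m(b)$, and hence within $C_\n(b)$. By \eqref{norm}, the conjugating unitary lies in $[N_m\at i]$. As $\Delta_\iota$ is a direct factor of $N_m\at i$, we have $\Delta_{S_1}\cap g\Delta_{S_2}g^{-1}\subseteq\Delta_{S_1\setminus\{\iota\}}$ for all $g$ in this group. Lemma \ref{cosets} gives $x_1\prec\Delta_{S_1\setminus\{\iota\}}$, a contradiction.

\medskip
We now have a far site $\iota=(i,j)$ with
$$x_1\subset[\Delta_\iota]\subseteq C_\n(b)\subseteq[N_m\at i].$$
By Lemma \ref{exist}(1), $[\Delta_\iota]$ is existential in $[N_m\at i]$, and hence in $C_\n(b)$. So it is existential in $C_\m(b)=[\Gamma_l\times Q']$. By Claim 3, with $S_1=S_2$, a unitary of $C_\m(b)$ carries $x_1$ to $x^l$. Conjugating $[\Delta_\iota]$ by it, we obtain a $(\Gamma,\Delta)$-inclusion containing $x^l$.
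\end{proof}

\begin{thm}\label{main}
Suppose that $\balpha,\bbeta\in2^\omega$ and that $\sigma^{\m_\bbeta}\le\sigma^{\m_\balpha}$ for every $\inf\sup\inf$ sentence $\sigma$. Then for every $n$,
$$\sum_{i<n}\bbeta(i)\le\sum_{i<n}\balpha(i).$$
\end{thm}

\begin{proof}
We show by induction on $n$ that there is $j\le n$ with
$$K_{\balpha^j}\rightsquigarrow K_{\bbeta^n}\qquad\text{and}\qquad\sum_{i<j}\balpha(i)=\sum_{i<n}\bbeta(i).$$
For $n=0$, apply Lemma \ref{start} to $\sL(K_\balpha)\cong\m_\balpha$ and $\sL(K_\bbeta)\cong\m_\bbeta$. Suppose that $j$ works for $n$. By Propositions \ref{zero} and \ref{one}, $\balpha(j)=\bbeta(n)$. Moreover, either $K_{\balpha^{j+1}}\rightsquigarrow K_{\bbeta^{n+1}}$, or else $\bbeta(n)=0$ and $K_{\balpha^j}\rightsquigarrow K_{\bbeta^{n+1}}$. So $j+1$ or $j$ works for $n+1$.
\end{proof}

\begin{cor}
Suppose that $\balpha$ and $\bbeta$ first differ at digit $k$, with $\balpha(k)=0$ and $\bbeta(k)=1$. Then there is an $\inf\sup\inf$ sentence $\sigma$ with $\sigma^{\m_\balpha}<\sigma^{\m_\bbeta}$. In particular, $\m_\balpha\not\equiv_3\m_\bbeta$.
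\end{cor}

\begin{proof}
The conclusion of Theorem \ref{main} fails for $n=k+1$.
\end{proof}

\section{Miscellanea}

\subsection{Depth one}

Each $\m_\balpha$ contains $\cR$ and, as $K_\balpha$ is sofic, embeds in $\cR^\cU$. So each $\m_\balpha$ has the same universal theory as $\cR$. We obtain the following.

\begin{prop}
We have $\m_\balpha\equiv_1\m_\bbeta$ for all $\balpha,\bbeta\in2^\omega$. Consequently, there are continuum many separable II$_1$ factors that embed in $\cR^\cU$ and pairwise disagree on $\inf\sup\inf$ sentences, while agreeing up to depth $1$.
\end{prop}

\subsection{Depth two}

If we compare a McDuff example with arbitrary II$_1$ factors, then the third quantifier can be necessary. The sentence in the next proof is a variant of those in \cite[Section 3]{GHT}.

\begin{prop}
Suppose that $\balpha(0)=0$. Then there is a separable II$_1$ factor $\n$ with $\n\equiv_2\m_\balpha$ and $\n\not\equiv_3\m_\balpha$.
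\end{prop}

\begin{proof}
Write $K_\balpha=T_0(\Gamma)$ and $\m=\sL(K_\balpha)$, and let $\n=\prod_{n\to\cU}\sL(F_n)$. It suffices to prove the two assertions for $\n$, since we can then pass to a separable elementary substructure.

As the $F_n$ increase to $K_\balpha$, we have $\m\subseteq\n\subseteq\m^\cU$. The second inclusion is existential by Lemma \ref{exist}(2), and the first is existential because the composite is elementary. So for any formula $\psi$ of depth at most $1$,
$$(\inf\psi)^{\m}\ge(\inf\psi)^\n\ge(\inf\psi)^{\m^\cU}=(\inf\psi)^\m,$$
and similarly for $\sup$. Thus $\n\equiv_2\m$.

Let $\kappa$ be the universal constant for the pairs $a_n$, and consider
$$\sigma:=\inf_y\sup_x\inf_u\max\Big(0,\ \max_{i,j}\|[ux_iu^*,x_j]\|_2-4\kappa\max_{i,j}\|[x_i,y_j]\|_2\Big).$$
Here $x$ and $y$ range over pairs of contractions and $u$ over unitaries; as in \cite{GHT}, the last restriction costs no additional quantifier. The pair $y=(a_n)_n$ in $\n$ has commutant $\cR^\cU$, and every pair in $\cR^\cU$ has a commuting conjugate. Hence $\sigma^\n=0$.

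If $\sigma^\m=0$, then by saturation there is a pair $y$ in $\m^\cU$ such that every pair in $C(y)$ has a commuting conjugate. Choose $m\ge2$ with $y\subset[F_m]$. A standard pair of $\Gamma$, placed in $\Gamma_m$, commutes with $y$. It has no commuting conjugate by Lemma \ref{tame}(2), a contradiction.
\end{proof}

Within the McDuff family itself, our argument uses the third quantifier in two ways. It transfers the factoriality of relative commutants, and it transfers the central sequences used in Claim 2 of Proposition \ref{zero}. We do not know whether these uses can be avoided.

\begin{question}
Are there distinct $\balpha,\bbeta\in2^\omega$ with $\m_\balpha\equiv_2\m_\bbeta$?
\end{question}

\end{document}
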